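# Micromotion-induced interactions in a Floquet topological square lattice: exact sum rules and driving schemes that cancel them

Claude

*Autonomous unpublished manuscript*

**Abstract.** When the topological gap of a shaken lattice is opened by second-order tunneling, the micromotion also modifies the interactions. For bosons on a square lattice, Račiūnas *et al.* found a sum rule for the leading corrections and identified density-assisted tunneling as the term that destroys the fractional Chern insulator. We extend the sum rule to all orders, all interaction strengths and all $n$-body terms, and we show that the harmful terms can be removed without closing the gap. For weak interactions, an explicit shaking sequence cancels the leading density-assisted and pair tunneling, while some loss of on-site repulsion is unavoidable. For a strong interaction $U$, stepping the sublattice offset through $-U/3$, $U/3$ and $4U/3$ for times in the ratio $3:5:7$ cancels every induced interaction at the order of the gap. This gives the hard-core chiral $\pi$-flux model with relative error $O(J^2/U^2)$, where $J$ is the bare tunneling. We prove that uniform shaking can push the error to any order in $J/U$, and that for nonresonant modulation of the tunneling the cancellation is possible precisely when $U>2\hbar\omega$.

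## I. Introduction

Periodic driving gives access to lattice Hamiltonians that are difficult to build from static elements [1,2]. In some schemes the desired band is already present in the time-averaged Hamiltonian. In Floquet topological insulators [3,4], by contrast, the gap comes from processes in which a particle tunnels twice within a period. Such a particle can meet another one at the intermediate site, so the mechanism that opens the gap also generates new interactions. These tend to destabilize fractional Chern insulators [5].

Račiūnas, Žlabys, Eckardt and Anisimovas [6] analyzed this problem for a circularly shaken square lattice that emulates the chiral $\pi$-flux model [7]. In third order of the high-frequency expansion they found three classes of terms: (i) a change $\Delta U<0$ of the on-site repulsion, (ii) a nearest-neighbor repulsion $\Delta V$, and (iii) density-assisted and pair tunneling. The first two obey $\Delta U+(z/2)\Delta V=0$, with $z$ the coordination number. Their exact diagonalization showed that class (iii) is mainly responsible for the loss of the fractional state.

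The same terms occur in later proposals, where they are kept small by requiring $U\ll\hbar\omega$ [8]. Floquet Schrieffer–Wolff methods give their dependence on $U/\hbar\omega$ [9,10]. Multi-frequency drives have been used to tune single-particle Chern bands [11] and to suppress parametric instabilities [12], and added pair hopping has been proposed to cancel virtual doublon tunneling [13]. Closest to our purpose, Ref. [14] uses double modulation to make unwanted correlated tunneling negligible, but it suppresses next-nearest-neighbor tunneling as well. We know of no scheme that keeps the gap-opening tunneling and removes the interactions that come with it.

This paper has two aims. The first is to find what every drive must obey. We obtain exact sum rules, a lower bound on the loss of on-site repulsion at weak interactions, and a sharp threshold in $U/\hbar\omega$ for complete cancellation. The second is to construct drives that achieve the cancellation. In the approximation of Ref. [6] we remove class (iii). For hard-core bosons we remove all induced interactions, explicitly at leading order and by an existence proof at every order. The constructions borrow standard tools of average Hamiltonian theory [15], including Hadamard sign patterns and graph coloring [16].

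Section II introduces the model. Section III derives the constraints and treats weak interactions. Section IV presents the shaking protocols for hard-core bosons and their consequence for the fractional Chern insulator, and Sec. V concludes. Three appendices contain the longer derivations.

## II. Driven square lattice

### A. Driven Hamiltonian

We set $\hbar$ and the lattice spacing to one. The lattice has checkerboard sublattices $\mathcal A$ and $\mathcal B$, joined by the vectors $\boldsymbol\delta_\mu=(\cos\varphi_\mu,\sin\varphi_\mu)$ with $\varphi_\mu=(\mu-1)\pi/2$ and $\mu=1,\dots,4$. The bosons are described by

$$H(t)=\sum_\mu\big[J_\mu(t)X_\mu+\text{h.c.}\big]+UD, \tag{1}$$

$$X_\mu=-\sum_{i\in\mathcal A}a^\dagger_{i+\delta_\mu}a_i,\qquad D=\tfrac12\sum_i n_i(n_i-1).$$

The interaction $U>0$ is constant, and $J_\mu(t)=\sum_sJ_{\mu s}e^{is\omega t}$ has period $T=2\pi/\omega$. An arbitrary choice of these four functions will be called a *bond drive*.

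A uniform force $\mathbf F(t)$ and an offset $E(t)$ that lowers sublattice $\mathcal B$ give, after the usual gauge transformation,

$$J_\mu(t)=Je^{i\mathbf q\cdot\boldsymbol\delta_\mu-i\Phi},\qquad \dot{\mathbf q}=-\mathbf F,\quad \dot\Phi=E. \tag{2}$$

We call this a *shaking drive*. Equivalently, $|J_\mu|=J$ and $J_1J_3=J_2J_4$. We allow jumps of $\mathbf q$, which are sudden changes of the lattice velocity, and jumps of $\Phi$, which are short superlattice pulses.

Angular brackets denote time averages, and $P$ projects on the hard-core space $D=0$. We consider $N$ particles on a torus large enough that two-step paths do not wrap around it. Error terms refer to the operator norm. Their constants may depend on $N$ but not on the lattice size, because the kinetic term has norm at most $4N\max|J_\mu|$.

### B. Target model and second-order tunneling

The chiral $\pi$-flux model reads

$$H_\pi=t_1Y+t_2Z,\qquad Y=\sum_\mu e^{-i\varphi_\mu}X_\mu+\text{h.c.},\qquad Z=\sum_{\langle\langle ij\rangle\rangle}\eta_i\,a_i^\dagger a_j. \tag{3}$$

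The last sum runs over directed plaquette diagonals, and $\eta_i=\pm1$ on $\mathcal A$ and $\mathcal B$. The two bands have Chern numbers $\pm1$ and energies

$$\pm\big[4t_1^2(\sin^2k_x+\sin^2k_y)+16t_2^2\cos^2k_x\cos^2k_y\big]^{1/2}.$$

We keep the ratio $\kappa=t_1/t_2$ fixed. At $\kappa=\sqrt2$ the gap exceeds the bandwidth by the factor $2+2\sqrt2$.

For a pattern $\xi\in\mathbb C^4$, let $X_\xi=\sum_\mu\xi_\mu X_\mu$. The commutator $[X_\xi^\dagger,X_\xi]$ is the one-body operator with Bloch matrix $|\sum_\mu\xi_\mu e^{-i\mathbf k\cdot\boldsymbol\delta_\mu}|^2\sigma_z$. The patterns

$$\xi^+=(1,1,1,1),\qquad \xi^-=(1,-1,1,-1)$$

give $4(\cos k_x\pm\cos k_y)^2\sigma_z$, while $Z$ has Bloch matrix $4\cos k_x\cos k_y\,\sigma_z$. Writing $X_\pm=X_{\xi^\pm}$, we therefore have

$$[X_+^\dagger,X_+]-[X_-^\dagger,X_-]=4Z. \tag{4}$$

For a general drive, let $H_s$ be the Fourier components of the kinetic term. The second-order tunneling $\sum_{s>0}[H_s,H_{-s}]/s\omega$ has Bloch matrix $h_z\sigma_z$, where

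$$h_z(\mathbf k)=-\sum_{s\ne0}\frac1{s\omega}\Big|\sum_\mu J_{\mu s}e^{-i\mathbf k\cdot\boldsymbol\delta_\mu}\Big|^2. \tag{5}$$

### C. Elementary driving cycle

Our explicit protocols are built from cycles of duration $\tau=2\pi/\Omega$. For $\xi\in\{\pm\xi^+,\pm\xi^-\}$ and an integer $p\ne0$, the cycle $(\xi,p)$ is the shaking drive

$$\begin{aligned}J_\mu(t)&=J\xi_\mu\exp\big[i\alpha\xi_\mu\sin(p\Omega t-\varphi_\mu)-ip\Omega t\big]\\&=J\xi_\mu e^{-ip\Omega t}+\frac{J\alpha}2\big(e^{-i\varphi_\mu}-e^{i\varphi_\mu-2ip\Omega t}\big)+O(J\alpha^2).\end{aligned} \tag{6}$$

It combines the offset $E=p\Omega$, a constant lattice velocity that sets $\xi$, and resonant circular shaking of strength $\alpha$. The drive of Ref. [6] repeats the single cycle $(\xi^+,1)$.

We take $\alpha$ proportional to $\varepsilon=J/\Omega$. At fixed $\Omega$, Eq. (6) then depends on $\varepsilon$ only through $\varepsilon\xi$. Reversing the pattern is therefore the same as reversing the sign of $\varepsilon$.

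## III. Interactions induced by the micromotion

### A. Exact sum rules

The sum rule of Ref. [6] is the lowest order of an exact identity. The identity holds on any lattice of $L$ sites, for any periodic one-body drive and any $U$.

Let $H_F$ be a number-conserving effective Hamiltonian, so that $e^{-iH_FT}$ is unitarily equivalent to the one-period propagator $\mathcal U(T)$. Its diagonal part in the occupation basis has a unique expansion

$$\sum_{\mathbf m}c_{\mathbf m}\prod_i\binom{n_i}{m_i}.$$

Define $w_n=\sum_{|\mathbf m|=n}c_{\mathbf m}$, the total strength of the $n$-body density interactions. In particular,

$$w_2=\sum_i(U+\Delta U_i)+\sum_{i<j}V_{ij},$$

where the $V_{ij}$ are density-density couplings of arbitrary range.

From $\sum_k\binom km x^k=x^m/(1-x)^{m+1}$, the trace in the $N$-particle sector is

$$\operatorname{Tr}_NH_F=\sum_{n\le N}\binom{N+L-1}{N-n}w_n. \tag{7}$$

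This is a triangular integer system with unit diagonal, so its inverse also has integer entries.

Liouville's formula gives $\det_N\mathcal U(T)=\exp(-iT\operatorname{Tr}_N\langle H\rangle)$. The traces of $H_F$ and $\langle H\rangle$ thus agree modulo $\omega$ in every sector. By Eq. (7), so do their coefficients $w_n$. For $\langle H\rangle$ we have $w_2=LU$ and $w_n=0$ for $n\ge3$.

The remaining multiples of $\omega$ reflect the choice of quasienergy branch. The corresponding integers are constant along a continuous branch. They vanish on the branch that tends to $\langle H\rangle$ as $\omega\to\infty$ at fixed waveform. On this branch, at every frequency,

$$\sum_i\Delta U_i+\sum_{i<j}V_{ij}=0,\qquad w_n=0\quad(n\ge3). \tag{8}$$

These relations are independent of the Floquet gauge and hold separately in each order of the high-frequency expansion. In third order only nearest neighbors contribute, and the first relation becomes $\Delta U+(z/2)\Delta V=0$.

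### B. Weak interactions

We next work in the approximation of Ref. [6], which applies for $J,U\ll\omega$. We show that *classes (i) and (ii) are unavoidable when $t_2\neq0$, whereas class (iii) can be cancelled*.

Let $K_\mu(t)$ be the zero-mean time integral of $J_\mu(t)-J_{\mu0}$, and write

$$K=\sum_\mu K_\mu X_\mu+\text{h.c.}=\sum_{ij}K_{ij}a_i^\dagger a_j.$$

The third-order interaction is $-\frac12\langle[K,[K,UD]]\rangle$ [2,6], which is the quadratic term of $\langle e^{iK}UDe^{-iK}\rangle$. Put $b_i=\sum_jK_{ij}a_j$ and $d_i=\sum_{jl}K_{ij}K_{jl}a_l$. Then $e^{iK}a_ie^{-iK}=a_i-ib_i-d_i/2+\dots$, and the correction equals

$$\frac U2\sum_i\Big\langle4b_i^\dagger n_ib_i-\big(a_i^{\dagger2}b_i^2+a_i^{\dagger2}a_id_i+\text{h.c.}\big)\Big\rangle. \tag{9}$$

It depends on the drive only through the matrices $C_{\mu\nu}=\langle K_\mu K_\nu^*\rangle$ and $S_{\mu\nu}=\langle K_\mu K_\nu\rangle$. The diagonal of $C$ gives

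$$\Delta U=-2U\operatorname{tr}C,\qquad V_\mu=4UC_{\mu\mu}, \tag{10}$$

where $V_\mu$ is the repulsion across bond $\mu$. Every term of class (iii) is proportional to an entry of $S$, to an off-diagonal entry of $C$, or to a conjugate of one of these.

Suppose that $|J_\mu|\le J$ and that the drive produces the diagonal hopping $t_2Z$. Equation (5) can be written as

$$h_z=-i\sum_{\mu\nu}\langle J_\nu^*K_\mu\rangle\, e^{-i\mathbf k\cdot(\boldsymbol\delta_\mu-\boldsymbol\delta_\nu)}.$$

The coefficients of the eight terms with perpendicular $\boldsymbol\delta_\mu$ and $\boldsymbol\delta_\nu$ add up to $4t_2$. The Cauchy–Schwarz inequality gives $4|t_2|\le2J\sum_\mu C_{\mu\mu}^{1/2}\le4J(\operatorname{tr}C)^{1/2}$. Hence, for every waveform,

$$|\Delta U|\ge2U\,t_2^2/J^2. \tag{11}$$

To cancel class (iii), we use the four orthogonal patterns $\xi^+$, $\xi^-$, $(1,1,-1,-1)$ and $(1,-1,-1,1)$. Each satisfies $\xi_1\xi_3=\xi_2\xi_4$ and is therefore available by shaking. For $r=0,1,2,3$ in turn, we run one cycle of each pattern with

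$$J_\mu(t)=Ji^r\xi_\mu e^{-i\sigma\Omega t}.$$

We choose $\sigma=\pm1$ for $\xi^\pm$ and $\sigma=(-1)^r$ for the other two patterns. In the four cycles with $i^r\xi=\pm\xi^\pm$ we add the circular shaking of Eq. (6), with $\alpha=8\kappa\varepsilon$.

Each cycle contributes the second-order tunneling $\sigma J^2[X_\xi^\dagger,X_\xi]/\Omega$. Averaging over the sixteen cycles and using Eq. (4) gives $t_2=J^2/\Omega$ and $t_1=J\alpha/8$.

To leading order, $K_\mu=i\sigma\varepsilon\,i^r\xi_\mu(e^{-i\sigma\Omega t}-1)$ within each cycle. This function is continuous between cycles, and it has zero mean because $\sum_r\sigma i^r=0$. The cycle averages of $K_\mu K_\nu^*$ and $K_\mu K_\nu$ are $2\varepsilon^2\xi_\mu\xi_\nu$ and $-(-1)^r\varepsilon^2\xi_\mu\xi_\nu$. Summing over patterns makes the first diagonal, and summing over $r$ removes the second.

A shift by half a period reverses the sign of $\varepsilon$. The matrices $C$ and $S$ and the purely kinetic terms of the expansion are invariant under time shifts, so they are even in $\varepsilon$. Thus $C_{\mu\nu}=2\varepsilon^2\delta_{\mu\nu}+O(\varepsilon^4)$ and $S=O(\varepsilon^4)$. Through third order of the high-frequency expansion,

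$$H_F=H_\pi+U(1-16\varepsilon^2)D+8\varepsilon^2U\sum_{\rm bonds}n_in_j+O(\varepsilon^4\Omega). \tag{12}$$

Reference [6] studied an extended Bose–Hubbard model of this type by omitting class (iii) by hand, and found the nearest-neighbor repulsion to be stabilizing. Here the drive itself removes that class.

### C. Strong interactions and the threshold for cancellation

We now keep $u=U/\omega$ fixed and expand only in $J/\omega$. The mean tunneling $J_{\mu0}$ is of order $J^2/\omega$, as a fixed $\kappa$ requires. We call $u$ nonresonant if neither $2u$ nor $3u$ is an integer.

Appendix A shows that the second-order effective Hamiltonian in the hard-core space is the projected single-particle one plus

$$H_{\rm ind}=\frac{2u}\omega\sum_{\mu\nu}P\Big[\sum_{j\in\mathcal B}M^+_{\mu\nu}\,a^\dagger_{j-\delta_\nu}n_ja_{j-\delta_\mu}+\sum_{i\in\mathcal A}M^-_{\mu\nu}\,a^\dagger_{i+\delta_\mu}n_ia_{i+\delta_\nu}\Big]P, \tag{13}$$

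$$M^\pm_{\mu\nu}=\sum_{s\ne0}\frac{J_{\mu s}J^*_{\nu s}}{s(s\pm u)}. \tag{14}$$

These interactions are of the same order as the topological gap. Their diagonal part is

$$V_\mu=\frac{4u}{\omega}\sum_{s\neq0}\frac{|J_{\mu s}|^2}{s^2-u^2},$$

which reduces to Eq. (10) for $u\ll1$. Harmonics with $|s|<u$ enter with the opposite sign, so a cancellation becomes possible. The precise condition is the following.

*For nonresonant $u$, a bond drive with $h_z=4t_2\cos k_x\cos k_y+\text{const}$, $t_2\ne0$ and $H_{\rm ind}=0$ exists if and only if $U>2\omega$.*

The constant is allowed because a small static offset removes it.

Let first $u>2$. Take $(s_1,s_2,s_3)=(-1,2,\lceil u\rceil)$ and

$$g_a=\frac{s_a(s_a^2-u^2)}{\prod_{b\ne a}(s_a-s_b)}.$$

All three weights are positive, because $2<u<s_3$. For a polynomial $q$ of degree at most two, $\sum_aq(s_a)/\prod_{b\ne a}(s_a-s_b)$ is the coefficient of $s^2$ in $q$. Hence

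$$\sum_a\frac{g_a}{s_a(s_a\pm u)}=0,\qquad\sum_a\frac{g_a}{s_a}=1.$$

Now choose

$$J_\mu(t)=t_1e^{-i\varphi_\mu}+\lambda\big[\xi^+_\mu f^*(t)+\xi^-_\mu f(t)\big],\qquad f(t)=\sum_a\sqrt{g_a}\,e^{is_a\omega t}, \tag{15}$$

with real $\lambda$. The six harmonics are distinct, so $M^\pm=0$. Equation (5) gives the required $h_z$ with $t_2=4\lambda^2/\omega$.

Now let $u<2$ and suppose that $H_{\rm ind}=0$. The density-assisted hoppings in Eq. (13) are linearly independent, so $M^+=-M^-=\Lambda$ for a real diagonal matrix $\Lambda$. In $M^+$ every harmonic other than $s=-1$ has positive weight, and in $M^-$ every harmonic other than $s=1$ does. Each matrix therefore has at most one negative eigenvalue, and $\Lambda$ has at most two nonzero entries.

Write $\mathbf J_s$ for the vector with components $J_{\mu s}$. Let $x$ be supported on the bonds with $\Lambda_{\mu\mu}\le0$, and let $x^\dagger\mathbf J_{-1}=0$. Then

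$$0\ge x^\dagger M^+x=\sum_{s\ne0,-1}\frac{|x^\dagger\mathbf J_s|^2}{s(s+u)},$$

so $x^\dagger\mathbf J_s=0$ for all $s\neq0$. The modulations $J_\mu(t)-J_{\mu0}$ of these bonds are therefore multiples of a single function. Using $M^-$, the same holds for the bonds with $\Lambda_{\mu\mu}\ge0$.

There are two cases.

1. No bond with $\Lambda_{\mu\mu}=0$ is modulated. Then at most two bonds are modulated.
2. Such a bond is modulated. It belongs to both groups, so all four modulations are multiples $v_\mu$ of one function, and $h_z\propto|\sum_\mu v_\mu e^{-i\mathbf k\cdot\boldsymbol\delta_\mu}|^2$. The absence of $e^{2ik_x}$ and $e^{2ik_y}$ forces $v_1v_3=v_2v_4=0$. Again at most two bonds are modulated.

With only two modulated bonds, the nonzero Fourier vectors of $h_z$ are at most the pair $\pm(\boldsymbol\delta_\mu-\boldsymbol\delta_\nu)$. The function $\cos k_x\cos k_y$ has two such pairs. This contradiction completes the proof.

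## IV. Shaking protocols without induced interactions

### A. Stepped sublattice offset

The drive (15) modulates the magnitude of the tunneling. The cancellation can also be achieved by shaking, at constant $J$ and $U$.

Set $U=3\Omega+U'$ and $\alpha=\kappa\varepsilon$. The detuning $U'$ is a fixed multiple of $\varepsilon^2\Omega$ and may be zero. The first half of the period consists of thirty cycles of the form (6):

| Pattern | $\xi^+$ | $\xi^+$ | $\xi^+$ | $\xi^-$ | $\xi^-$ | $\xi^-$ |
|---|---|---|---|---|---|---|
| Offset $p=E/\Omega$ | $-1$ | $1$ | $4$ | $1$ | $-1$ | $-4$ |
| Number of cycles | 3 | 5 | 7 | 3 | 5 | 7 |

The second half repeats them with the signs of the patterns reversed. We claim that for small $\varepsilon$ the one-period propagator is $e^{-iH_FT}$ with

$$H_F=H^{(2)}+U'D+O(\varepsilon^4\Omega),\qquad[H^{(2)},D]=0,\qquad H^{(2)}P=PH_\pi P. \tag{16}$$

Here $H^{(2)}=O(\varepsilon^2\Omega)$, and the hopping amplitudes are

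$$t_2=\frac{J^2}{2\Omega}\simeq\frac{3J^2}{2U},\qquad t_1=\kappa t_2. \tag{17}$$

In other words, *the shaken Bose–Hubbard model realizes the hard-core chiral $\pi$-flux model with no induced interactions, up to a relative error $O(J^2/U^2)$.*

To derive this, we pass to the interaction picture with respect to $3\Omega D$. Since $D$ has integer spectrum, the two pictures coincide after each cycle. Let $X^{(m)}$ denote the part of an operator $X$ that changes $D$ by $m$. During the cycle $(\xi,p)$ the first-order Hamiltonian is

$$J\sum_me^{i(3m-p)\Omega t}X_\xi^{(m)}+\text{h.c.}$$

None of the offsets $p$ is a multiple of three. Hence no frequency vanishes, and no $X_\xi^{(m)}$ shares its frequency with any $X_\xi^{(m')\dagger}$. For the same reason, the term $e^{-2ip\Omega t}$ of Eq. (6) averages to zero.

For a zero-mean Hamiltonian $\sum_\nu A_\nu e^{i\nu t}$, the second Dyson term over a full cycle is $i\tau\sum_\nu A_\nu^\dagger A_\nu/\nu$. The propagator of one cycle is therefore $1-i\tau(h_{\xi,p}+U'D)+O(\varepsilon^3)$, with

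$$h_{\xi,p}=\frac{J\alpha}2Y^{(0)}+\frac{J^2}\Omega\sum_m\frac{\big[X_\xi^{(m)\dagger},X_\xi^{(m)}\big]}{p-3m}. \tag{18}$$

This operator commutes with $D$. On hard-core states only $m=0,\pm1$ contribute, because one hop creates at most one doublon.

Equation (18) shows where the induced interactions come from. If the three denominators were equal, the sum would combine into a projected one-body operator, since

$$\sum_m\big[X_\xi^{(m)\dagger},X_\xi^{(m)}\big]P=P\big[X_\xi^\dagger,X_\xi\big]P. \tag{19}$$

No single offset achieves this. The three steps achieve it on average:

$$\frac3{-1-3m}+\frac5{1-3m}+\frac7{4-3m}=\frac{15}4\qquad\text{for }m=-1,0,1. \tag{20}$$

Indeed, the three sums are $\frac32+\frac54+1$, $\;-3+5+\frac74$ and $-\frac34-\frac52+7$.

On hard-core states, the second term of Eq. (18) thus averages to $\pm(J^2/4\Omega)P[X_\pm^\dagger,X_\pm]P$ over the fifteen cycles with pattern $\xi^\pm$. Let $H^{(2)}$ be the average of $h_{\xi,p}$ over all thirty cycles. Equation (4) then gives $H^{(2)}P=PH_\pi P$ with the amplitudes (17).

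It remains to bound the error. The half-period propagator is analytic in $\varepsilon$ and has the form

$$W(\varepsilon)=1-\tfrac{iT}2\big(H^{(2)}+U'D\big)+\varepsilon^3W_3+O(\varepsilon^4).$$

By Sec. II C, the second half of the period gives $W(-\varepsilon)$. The cubic term cancels in the product $W(-\varepsilon)W(\varepsilon)$, and taking the logarithm yields Eq. (16).

For comparison, approaching the hard-core limit with a monochromatic drive at $U\ll\omega$ involves two relative errors. The finite repulsion contributes $t_2/U$ and the micromotion contributes $U/\omega$. Their product is of order $(J/\omega)^2$, so at least one is of order $t_2/J$ or larger. The relative error in Eq. (16) is of order $(t_2/J)^2$.

### B. Cancellation to arbitrary order

The remaining error can be pushed to any order while the gap keeps its scaling $J^2/U$.

*For every integer $n\ge2$ and every $\kappa$ there is a number $\Theta$ with the following property. For all sufficiently small $J/U$, there is a piecewise constant shaking drive of period $T=\Theta/U$ such that*

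$$\big\|\big[\mathcal U(T)-e^{-iTPH_\pi P}\big]P\big\|=O\big((J/U)^{n+1}\big),\qquad t_2=\frac{J^2}{\Theta U},\quad t_1=\kappa t_2. \tag{21}$$

*The drive depends neither on the particle number nor on the lattice size.*

The proof is given in Appendix B. The estimate covers induced interactions of any number of particles, unwanted long-range hopping, and leakage out of the hard-core space. The errors of successive periods at most add, so the state error at a stroboscopic time $t$ is $O\big((J/U)^{n-1}t_2t\big)$.

### C. Fractional Chern insulator

Equation (16) allows spectral properties of the static model to be transferred to the driven system. Choose $U'>2\|H^{(2)}\|$, which places all states with $D\ge1$ above the hard-core levels. By Weyl's inequality, the low-lying levels of $H_F$ are then those of the hard-core model up to $O(\varepsilon^4\Omega)$. All estimates are uniform in twists of the boundary conditions.

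Suppose that, on a given torus, the ground-state manifold of the static model is gapped for all twists. For small $\varepsilon$ the driven system then has the same many-body gap up to a relative error $O(J^2/U^2)$. It also has the same many-body Chern number, because the remainder can be switched off without closing the gap.

A better target than $H_\pi$ is the checkerboard model of Ref. [17], whose flatness ratio is about 30. For hard-core bosons in this model, with no further interactions, exact diagonalization on up to 40 sites finds a robust fractional Chern insulator at $\nu=1/2$ [18]. The model contains a third-neighbor hopping with the same sign on both sublattices, which Eq. (5) cannot supply.

Site-resolved potentials remove this restriction. Appendix C shows that the $3:5:7$ sequence then realizes *any* hard-core model with hopping over at most two lattice steps, with the accuracy of Eq. (16). This includes the model of Ref. [18].

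## V. Summary and conclusions

We have shown that the sum rule of Ref. [6] is the leading order of an exact identity, with companions for all $n$-body density interactions. We have also shown that the density-assisted tunneling which destabilizes the fractional state is not a necessary consequence of a Floquet-induced gap. At weak interactions it can be cancelled at leading order, although the on-site repulsion must still be weakened. For hard-core bosons all induced interactions can be cancelled, to any order in $J/U$, by a uniform force and a sublattice offset. For nonresonant bond drives, $U>2\hbar\omega$ is necessary and sufficient at the order of the gap.

These results have limits. They concern the single-band model and treat jumps as instantaneous. The error constants depend on the particle number, so we make no claim about heating at fixed density in an infinite system. The explicit sequence has $t_2T=60\pi\varepsilon^2$ and therefore needs a small $J/U$, and the all-order result gives no bound on $\Theta$. Finally, the evidence for the fractional state in the static model is the numerical work of Ref. [18].

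## Appendix A: Effective Hamiltonian at fixed $U/\omega$

We use second-order Floquet perturbation theory, in the spirit of Refs. [9,10]. Let $\tilde H$ be the oscillating part of the kinetic term. The operator $Q=UD-i\partial_t$ multiplies the $s$th harmonic by $s\omega+UD$.

Two hops starting from a hard-core state reach only $D\le3$. For nonresonant $u$, the kernel of $Q$ in this range consists of the static hard-core states. Let $G$ be the inverse of $Q$ on the complement of this kernel and zero on the kernel, and put

$$R=(1-G\tilde H-GH_0+G\tilde HG\tilde H)P.$$

Substitution gives $(Q+H_0+\tilde H)R=RH_F+O(J^3/\omega^2)$, with

$$H_F=PH_0P-\sum_{s\ne0}PH_s^\dagger\frac1{s\omega+UD}H_sP. \tag{A1}$$

The range of $H_sP$ has $D=0$ or $1$. On this range,

$$\frac1{s\omega+UD}=\frac1{s\omega}-\frac{uD}{\omega s(s+u)}.$$

The first term yields the projected single-particle tunneling of Eq. (5).

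For the second term, write $H_s=\sum_{ij}h_{ij,s}a_i^\dagger a_j$ and $b_{is}=\sum_jh_{ij,s}a_j$. Since $a_i^2P=0$, we have $a_i^2H_sP=2a_ib_{is}P$. Therefore

$$PH_s^\dagger DH_sP=2\sum_iPb_{is}^\dagger n_ib_{is}P. \tag{A2}$$

For $j\in\mathcal B$ and $i\in\mathcal A$,

$$b_{js}=-\sum_\mu J_{\mu s}\,a_{j-\delta_\mu},\qquad b_{is}=-\sum_\mu J^*_{\mu,-s}\,a_{i+\delta_\mu}.$$

Inserting these, and replacing $s$ by $-s$ in the sum over $\mathcal A$, gives Eqs. (13) and (14).

## Appendix B: Existence of drives of arbitrary order

We encode the truncated Dyson series in a nilpotent Lie group, a standard device of control theory [19]. Two published results are used.

* **Krener's theorem** [20]. Suppose that the Lie algebra generated by a family of smooth vector fields spans every tangent space. Then the set reached from a point by following the fields forward in time, with finitely many switches, has nonempty interior.
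* **The Abels–Vinberg theorem** [21]. A closed subsemigroup of a simply connected nilpotent Lie group is either a subgroup, or some epimorphism from the group onto $\mathbb R$ is nonnegative on it.

**Encoding.** In this appendix $\varepsilon=J/U$ and $\theta=Ut$. Write $J_\mu=J\xi_\mu(\theta)$, where $|\xi_\mu|=1$ and $\xi_1\xi_3=\xi_2\xi_4$. Let $\mathfrak g_1$ be the real vector space of complex arrays $x_{\mu m}$ with $|m|\le n$. Inside the tensor algebra of $\mathfrak g_1$, truncated above degree $n$, it generates a nilpotent Lie algebra $\mathfrak g$ and a simply connected group $\mathcal G=\exp\mathfrak g$. Define

$$\rho(x)=-i\varepsilon\Big(\sum_{\mu m}x_{\mu m}X_\mu^{(m)}+\text{h.c.}\Big),$$

and extend $\rho$ to tensors by taking operator products. To each drive we associate the solution of

$$\frac{dg}{d\theta}=x(\theta)\,g,\qquad g(0)=1,\qquad x_{\mu m}(\theta)=\xi_\mu(\theta)e^{im\theta}. \tag{B1}$$

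Starting from a hard-core state, each of the first $n$ hops changes $D$ by at most $n$ in modulus. Hence $\rho(g)P$ is the Dyson series through order $n$ in the interaction picture of $UD$. For a duration $\Theta$ that is a multiple of $2\pi$,

$$\big\|\big[\mathcal U(\Theta/U)-\rho(g(\Theta))\big]P\big\|\le\frac{(4N\varepsilon\Theta)^{n+1}}{(n+1)!}. \tag{B2}$$

The endpoints $g(\Theta)$ of piecewise constant drives with such durations form a semigroup $\mathcal S\subset\mathcal G$.

**An open set is reached at a fixed duration.** Consider the vector fields $\partial_\theta+x(\theta)g$ on $\mathcal G\times\mathbb R$, one for each allowed constant $\xi$. Since $-\xi$ is allowed together with $\xi$, their span contains $\partial_\theta$. The four patterns of Sec. III B, multiplied by $1$ and $i$, span $\mathbb C^4$ over the reals. So the span also contains $x(\theta)g$ for every $\xi\in\mathbb C^4$.

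A bracket with $\partial_\theta$ multiplies $x_{\mu m}$ by $im$. By the Vandermonde determinant, repeated brackets span $\mathfrak g_1$ at each $\theta$, and further brackets span $\mathfrak g$. Krener's theorem now gives an open subset of $\mathcal G$ reached at one common time. We continue all these drives with the same pattern up to the next multiple $\Theta_0$ of $2\pi$. This yields an open set $\mathcal O\subset\mathcal S$ reached at exactly $\Theta_0$.

**The semigroup is dense.** An epimorphism $\mathcal G\to\mathbb R$ is a nonzero linear function of the degree-one component of $g$. That component changes sign under $\xi\to-\xi$. An epimorphism that is nonnegative on $\mathcal S$ would therefore vanish on $\mathcal S$, which is impossible because $\mathcal O$ is open.

By the Abels–Vinberg theorem, the closure of $\mathcal S$ is a subgroup. It has interior and $\mathcal G$ is connected, so it equals $\mathcal G$. Consequently, for any $g_*\in\mathcal G$ the open set $\mathcal O^{-1}g_*$ contains some $s\in\mathcal S$. Then $\mathcal Os$ is a neighborhood of $g_*$, all of which is reached exactly at one common duration.

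**The target.** Let $y\in\mathfrak g_1$ have components $y_{\mu m}=\kappa e^{-i\varphi_\mu}\delta_{m0}$. For $A=\sum x_{\mu m}X_\mu^{(m)}$ one has $[\rho(x),\rho(ix)]=-2i\varepsilon^2[A^\dagger,A]$. Hence there is an $\varepsilon$-independent element $z\in[\mathfrak g_1,\mathfrak g_1]$ with

$$\rho(z)=-\frac{i\varepsilon^2}4\sum_{|m|\le1}\Big(\big[X_+^{(m)\dagger},X_+^{(m)}\big]-\big[X_-^{(m)\dagger},X_-^{(m)}\big]\Big).$$

The operator $\rho(\varepsilon y+z)$ commutes with $D$. By Eqs. (4) and (19),

$$\rho(\varepsilon y+z)P=-i\varepsilon^2P(\kappa Y+Z)P.$$

Take $g_*=e^z$, and let $\Theta$ be the common duration found above. For small $\varepsilon$ the element $e^{\varepsilon y+z}$ lies in the neighborhood of $g_*$, so some drive of duration $\Theta$ reaches it. Its image under $\rho$ differs from $e^{\rho(\varepsilon y+z)}$ only by terms of degree above $n$, which are $O(\varepsilon^{n+1})$. Together with Eq. (B2) and $t_2T=\varepsilon^2$, this proves Eq. (21). Neither $N$ nor the lattice size entered the choice of the drive.

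## Appendix C: General hopping of range two

We add site-dependent potentials to the offset $p\Omega$. The tunneling from $i\in\mathcal A$ to $j\in\mathcal B$ then carries the phase factor $\exp[i\chi_j(t)-i\chi_i(t)-ip\Omega t]$, where $\dot\chi_i$ is the potential at site $i$. We choose

$$\chi_i(t)=\chi_i+2\varepsilon\operatorname{Im}\big(\zeta_ie^{ip\Omega t}\big),$$

with real $\chi_i$ and complex $\zeta_i$.

A *block* consists of 3, 5 and 7 cycles with $p=-\sigma$, $\sigma$ and $4\sigma$, at fixed $\chi_i$, $\zeta_i$ and $\sigma=\pm1$. The derivation of Eqs. (18)–(20) did not use translation invariance. On hard-core states, a block therefore generates the projection of

$$\frac{J^2}\Omega\Big[\frac\sigma4\sum_{jk}\eta_jc_{jk}e^{i(\chi_j-\chi_k)}a_j^\dagger a_k-\sum_{i\in\mathcal A}\sum_{j\sim i}\big(e^{i(\chi_j-\chi_i)}(\zeta_j-\zeta_i)a_j^\dagger a_i+\text{h.c.}\big)\Big]. \tag{C1}$$

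Here $c_{jk}$ counts the common neighbors of $j$ and $k$, and $j\sim i$ runs over the neighbors of $i$.

Split the pairs of sites that are one or two steps apart into classes of disjoint pairs. Each site belongs to a bounded number of pairs, so the number of classes can be chosen independent of the lattice size.

For a given class, treat each of its pairs and each remaining site as a cluster. Assign colors $l\in\{0,\dots,q-1\}$ so that clusters within two steps of each other have different colors. The number $q$ is also independent of the size. For each $\sigma=\pm1$ and $r=0,\dots,q-1$, run one block with $2\pi rl/q$ added to $\chi_i$ on the clusters of color $l$.

The sum over $r$ removes every term of Eq. (C1) that connects different clusters. The sum over $\sigma$ removes the on-site terms. What remains is the hopping within each pair:

* For nearest neighbors, it is set freely by $\zeta_j-\zeta_i$.
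* For sites two steps apart, choose $\chi_j-\chi_k=\vartheta_\sigma$. The amplitude is proportional to $e^{i\vartheta_+}-e^{i\vartheta_-}$, which covers the disk of radius two.

Running through all classes produces any prescribed Hermitian hopping of range two with amplitudes bounded by one, multiplied by $cJ^2/\Omega$. The constant $c>0$ does not depend on the size.

Finally, we repeat the whole sequence with $\zeta\to-\zeta$ and with $\pi$ added to $\chi_j$ on $\mathcal B$. This reverses the sign of $\varepsilon$ and cancels the cubic term, as in Sec. IV A. Equation (16) thus holds with $H_\pi$ replaced by the prescribed model.
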